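\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\DeclareMathOperator{\Dim}{Dim}
\newcommand{\R}{\mathbb{R}}

\title{Phase transitions for self-similar measures:\\ an elementary proof of Testud's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Testud found self-similar measures with overlaps whose $L^q$-spectrum has arbitrarily many points of non-differentiability, each of which produces a failure of the multifractal formalism. We give a short, self-contained proof of this result and of the formulae for the two spectra. The main tool is a three-term identity for the symmetrized measure, which allows any two words to be glued at the cost of a factor at most~$2$. No matrix products, Gibbs measures or earlier multifractal theorems are used. For every $N$ we write down weights giving exactly $N$ phase transitions.
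\end{abstract}

\section{Introduction}

Fix an integer $\ell\ge2$. All logarithms are to the base $\ell$. A word $w$ of length $|w|=n$ on the digits $0,\dots,\ell-1$ labels an $\ell$-adic interval of length $\ell^{-n}$, and we write $m(w)$ for the mass given to this interval by a probability measure $m$. The first $n$ digits of $x\in[0,1]$ form the word $x|n$. We use terminating expansions where possible, and all digits of the point $1$ are equal to $\ell-1$. The level sets of $m$ are
\[
E_\alpha(m)=\Big\{x:\lim_{n}\frac{-\log m(x|n)}{n}=\alpha\Big\},\qquad
V_\alpha(m)=\Big\{x:\liminf_{n}\frac{-\log m(x|n)}{n}=\alpha\Big\}.
\]
Hausdorff and packing dimension are denoted by $\dim$ and $\Dim$, and the empty set has dimension $-\infty$. The $L^q$-spectrum and its Legendre transform are
\[
\tau_m(q)=\limsup_n\frac1n\log\sum_{|w|=n}m(w)^q,\qquad
\tau_m^*(\alpha)=\inf_{q\in\R}\big(\alpha q+\tau_m(q)\big).
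\]
The \emph{multifractal formalism} is the relation $\dim E_\alpha(m)=\tau_m^*(\alpha)$. A \emph{phase transition} is a point where $\tau_m$ has no derivative.

Cawley and Mauldin \cite{cm} proved the formalism for self-similar measures with separated pieces. For \emph{quasi-Bernoulli} measures, those with $C^{-1}\le m(uv)/(m(u)m(v))\le C$ for all words $u,v$, it follows from the Gibbs measures of Brown, Michon and Peyri\`ere \cite{bmp} and from the differentiability of $\tau_m$, proved by Heurteaux \cite{h}. Hu and Lau \cite{hl} showed that it can fail when there are overlaps.

Testud \cite{t} studied the self-similar measure $\mu=\sum_{i=0}^{2\ell-1}p_i\,\mu\circ S_i^{-1}$, where $(p_i)$ is a probability vector and
\[
S_i(x)=\frac{i+x}{\ell},\qquad S_{i+\ell}(x)=\frac{i+1-x}{\ell},\qquad p_i>0\qquad(0\le i<\ell).
\]
Let $\nu$ be the average of $\mu$ and of its image under $x\mapsto1-x$, and put
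\[
B=\{0\le i<\ell:\ p_{i+\ell}=0\},\qquad \tilde\tau(q)=\log\sum_{i\in B}p_i^q,
\]
with $\tilde\tau=\tilde\tau^*=-\infty$ if $B$ is empty. We prove his main result in the following form.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item[\rm(a)] $\tau_\mu=\max(\tau_\nu,\tilde\tau)$, and every phase transition of $\mu$ is negative.
\item[\rm(b)] For every $\alpha\in\R$ we have $\dim E_\alpha(\nu)=\tau_\nu^*(\alpha)$ and
\[
\dim E_\alpha(\mu)=\Dim E_\alpha(\mu)=\dim V_\alpha(\mu)=\max\big(\tau_\nu^*(\alpha),\tilde\tau^*(\alpha)\big).
\]
\item[\rm(c)] If $\tau_\mu'(q)$ exists and $\alpha=-\tau_\mu'(q)$, this common value is $\tau_\mu^*(\alpha)$. If $\nu$ is quasi-Bernoulli and $-(\tau_\mu)'_+(q)<\alpha<-(\tau_\mu)'_-(q)$, it is strictly less than $\tau_\mu^*(\alpha)$.
\item[\rm(d)] For every $N\ge1$ one can choose $\ell$ and $(p_i)$ so that $\nu$ is a Bernoulli product and $\mu$ has exactly $N$ phase transitions.
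\end{enumerate}
\end{theorem}

\begin{remarks}
1. The corresponding statements in \cite{t} are theorems 4.2, 5.2 and 5.4, corollary 5.3 and section 6.4. There, (b) and (c) assume that $B$ is disjoint from its mirror image and that $\nu$ is quasi-Bernoulli. Part (b) also identifies the empty level sets: the local dimensions of $\mu$ are those of $\nu$ together with the interval $[-\log\max_Bp_i,-\log\min_Bp_i]$, on which $\tilde\tau^*$ is finite.

2. In \cite{t} a fourth quantity, $\Dim V_\alpha(\mu)$, is said to equal the other three. This is false in general. Section~\ref{pack} gives the correct value and a counterexample.
\end{remarks}

The proof in \cite{t} compares $\mu$ with $\nu$ through products of matrices, and then relies on the three theorems \cite{bmp,cm,h} quoted above. The existence of suitable weights in (d) is asserted there, with a reference for details. Later work placed these measures in a general theory. Feng \cite{f} obtained the multifractal formalism for irreducible families of matrices. Hare, Hare and Shen \cite{hhs} and Rutar \cite{r} decomposed the spectra of overlapping measures along the loop classes of a transition graph. Rutar, who works with balls instead of $\ell$-adic intervals, treats the present systems with no assumption on the digit sets, so we do not claim the extra generality of (b) as new. Hare \cite{ha} sketches another route to many phase transitions.

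Our contribution is a proof that needs none of this theory. If $v^*$ denotes the word $v$ with each digit $i$ replaced by $i^*=\ell-1-i$, then
\begin{equation}\label{id}
\nu(uv)+\nu(uv^*)=2\,\nu(u)\,\nu(v).
\end{equation}
So the heavier of $uv$ and $uv^*$ has mass $\nu(u)\nu(v)$ up to a factor $2$. Gluing two words in this way gives the differentiability needed in (c). Gluing independent random words of lengths $1,2,3,\dots$ gives (b) for all $\alpha$ at once, endpoints included. Besides basic facts on convexity, measures and dimensions, we use only Fekete's lemma, Kolmogorov's strong law and the mass distribution principle.

Section~2 sets up the gluing. Section~3 deals with $\tau_\mu$ and section~4 with the level sets. Section~5 contains the examples.

\section{The gluing property}

This section collects all that we need to know about $\mu$ and $\nu$. We write $f\approx h$ when $f/h$ stays between two positive constants, and $p(w)=p_{w_1}\cdots p_{w_n}$ for $w=w_1\cdots w_n$.

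The measure $\mu$ has no atoms. Otherwise the atoms of largest mass would form a nonempty finite set stable under $S_0^{-1}$ and $S_{\ell-1}^{-1}$, two dilations with different centres. Endpoints of intervals can therefore be ignored, and the definitions of $\mu$ and $\nu$ become
\begin{equation}\label{rec}
\mu(iw)=p_i\,\mu(w)+p_{i+\ell}\,\mu(w^*),\qquad 2\nu(w)=\mu(w)+\mu(w^*).
\end{equation}
The next lemma restates two observations from \cite[proofs of lemma 3.3 and theorem 4.2]{t}.

\begin{lemma}
If all digits of $u$ are in $B$ and $i\notin B$, then, uniformly in $u$ and $v$,
\begin{equation}\label{exit}
\mu(u)=p(u),\qquad \mu(uiv)\approx p(u)\,\nu(v).
\end{equation}
For an arbitrary word $u$ there is $\theta_u\in[0,1]$ such that, for all $v$,
\begin{equation}\label{conv}
\nu(uv)=\nu(u)\big(\theta_u\,\mu(v)+(1-\theta_u)\,\mu(v^*)\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rec}, $\mu(iw)=p_i\mu(w)$ if $i\in B$, and $\mu(iw)\approx\nu(w)$ otherwise. This gives \eqref{exit}. Removing the digits of $u$ one at a time by \eqref{rec} expresses $\nu(uv)$ as a combination of $\mu(v)$ and $\mu(v^*)$ with nonnegative coefficients that do not depend on $v$. Taking $v$ empty shows that their sum is $\nu(u)$.
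\end{proof}

Adding \eqref{conv} for $v$ and $v^*$ proves \eqref{id}. We shall treat two weights $g$ together:
\begin{itemize}
\item $g=\nu$, on all words, with $u\circ v$ the heavier of $uv$ and $uv^*$ (take $uv$ in case of a tie);
\item $g=p$, on the words with digits in $B$ (if $B\neq\emptyset$), with $u\circ v=uv$.
\end{itemize}
In both cases $u\circ v$ begins with $u$, has length $|u|+|v|$, and satisfies
\begin{equation}\label{glue}
g(u)g(v)\le g(u\circ v)\le2\,g(u)g(v).
\end{equation}
\emph{Given $u$ and $u\circ v$, there are at most two possibilities for $v$, and they have the same weight.} Moreover, $g$ does not increase when a word is extended. By \eqref{rec}, $(\min_{i<\ell}p_i)^{|w|}\le g(w)\le1$, so the \emph{exponents} $a(w)=-|w|^{-1}\log g(w)$ are bounded.

\section{The function $\tau_\mu$}

Here we prove (a) and study the differentiability of $\tau_\nu$. Put $Z_n(q)=\sum_{|w|=n}g(w)^q$ and $\tau_n=n^{-1}\log Z_n$. Since gluing is at most two-to-one, \eqref{glue} gives
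\begin{equation}\label{super}
Z_n(q)Z_k(q)\le2^{1+|q|}Z_{n+k}(q).
\end{equation}
By Fekete's lemma, $\tau_n$ converges to a finite limit $\tau$, and
\begin{equation}\label{up}
Z_n(q)\le2^{1+|q|}\ell^{n\tau(q)}.
\end{equation}
The $\tau_n$ are convex, so the convergence is locally uniform. The limit is $\tau_\nu$ for $g=\nu$ and $\tilde\tau$ for $g=p$. In the rest of this section, $g=\nu$.

\begin{proposition}\label{formula}
$\tau_\mu=\max(\tau_\nu,\tilde\tau)$.
\end{proposition}

\begin{proof}
If $B$ contains every digit, then $\mu=p$ and $\nu(w)$ lies between $p(w)$ and $p(w^*)$, so $\tau_\nu\le\tilde\tau=\tau_\mu$. Otherwise we argue as in \cite{t}. Put $b=\sum_{i\in B}p_i^q$ and sort the words by the position of their first digit outside $B$. By \eqref{exit}, locally uniformly in $q$,
\begin{equation}\label{sum}
Z_n^\mu:=\sum_{|w|=n}\mu(w)^q\approx b^n+\sum_{k=0}^{n-1}b^kZ_{n-1-k}\qquad(b^0=1).
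\end{equation}
The right side is at least $b^n+Z_{n-1}$, and by \eqref{up} it is $O\big(n\max(b,\ell^{\tau_\nu(q)})^n\big)$.
\end{proof}

\begin{proposition}\label{diff}
Suppose that $Z_{n+k}(t)\le CZ_n(t)Z_k(t)$ for all $n,k$ and all $t$ near $q$. Then $\tau_\nu$ is differentiable at $q$. In particular, $\tau_\nu$ is differentiable on $\R$ if $\nu$ is quasi-Bernoulli.
\end{proposition}

\begin{remark}
The last assertion is Heurteaux's theorem \cite{h} for $\nu$. The proof below is in the spirit of Landau's argument against phase coexistence in dimension one: two phases could be mixed in every proportion, and the mixtures would carry too much mass.
\end{remark}

\begin{proof}[Proof of proposition~\ref{diff}]
After enlarging $C$, Fekete's lemma and \eqref{up} give $C^{-1}\le Z_n(t)\ell^{-n\tau(t)}\le C$ for $t$ near $q$. Consider the measures
\[
\lambda_n=\ell^{-n\tau(q)}\sum_{|w|=n}\nu(w)^q\,\delta_{a(w)}.
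\]
They are carried by a fixed compact interval and have mass at most $C$. Let $\alpha=-\tau'_+(q)$ and $\beta=-\tau'_-(q)$. For fixed $s\ge0$,
\[
\int\ell^{s(\alpha-y)}\,d\lambda_n(y)=\ell^{s\alpha-n\tau(q)}Z_n(q+s/n),\qquad n\big(\tau(q+s/n)-\tau(q)\big)\to-s\alpha.
\]
Thus every weak limit point $\lambda$ of $(\lambda_n)$ satisfies $C^{-1}\le\int\ell^{s(\alpha-y)}d\lambda(y)\le C$. Let $s\to\infty$. The upper bound shows that $\lambda$ has no mass to the left of $\alpha$, and the lower bound then gives $\lambda(\{\alpha\})\ge C^{-1}$. Hence $\liminf\lambda_n(U)\ge C^{-1}$ for every open set $U$ containing $\alpha$. Using $s\le0$, we get the same conclusion for $\beta$.

Suppose that $\alpha<\beta$. Let $U\subset(\alpha,\beta)$ be an open interval, with centre $\theta\alpha+(1-\theta)\beta$ and radius $2\varepsilon$. Take words $u,v$ of lengths $\lfloor\theta n\rfloor$ and $n-\lfloor\theta n\rfloor$ with $|a(u)-\alpha|<\varepsilon$ and $|a(v)-\beta|<\varepsilon$. For large $n$, \eqref{glue} gives $a(u\circ v)\in U$. Summing over all these pairs, we obtain
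\[
\liminf\lambda_n(U)\ge2^{-1-|q|}C^{-2}.
\]
This bound does not depend on $U$, and $(\alpha,\beta)$ contains arbitrarily many disjoint intervals. This contradicts $\lambda_n(\R)\le C$.
\end{proof}

\begin{corollary}\label{neg}
Every phase transition of $\mu$ is a negative root of $\tau_\nu=\tilde\tau$.
\end{corollary}

\begin{proof}
If $B$ contains every digit, $\tau_\mu=\tilde\tau$ is smooth. We may thus assume $\tilde\tau(0)<1=\tau_\nu(0)$. For $t\ge0$, \eqref{id} gives $Z_{n+k}\le2^tZ_nZ_k$, and $\mu\le2\nu$ gives $\tau_\mu=\tau_\nu$. So there is no phase transition at $q>0$, and clearly there is none where $\tau_\nu<\tilde\tau$.

It remains to consider $q\le0$ with $\tilde\tau(q)<\tau_\nu(q)$, which includes $q=0$. For $t\le0$, \eqref{conv} and the convexity of $y\mapsto y^t$ give $Z_{k+n}\le Z_kZ_n^\mu$. For such $t$ near $q$, \eqref{sum}, \eqref{super} and $Z_{j+1}\ge Z_j$ give $Z_n^\mu\le CZ_n\sum_{j\ge0}b^j/Z_j$. The series is bounded near $q$, because $\tau_j\to\tau_\nu$ locally uniformly. Proposition~\ref{diff} applies, and $\tau_\mu=\tau_\nu$ near $q$.
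\end{proof}

\section{The level sets $E_\alpha$}

We now prove (b) and (c). We work with infinite sequences of digits, a cylinder of length $n$ having diameter $\ell^{-n}$, and return to $[0,1]$ afterwards. The sets $E_\alpha(p)$ and $V_\alpha(p)$ are defined as for a measure, and consist of sequences with digits in $B$.

\begin{proposition}\label{spec}
For $g=\nu$ or $g=p$, and for every $\alpha\in\R$,
\[
\dim E_\alpha(g)=\Dim E_\alpha(g)=\dim V_\alpha(g)=\tau^*(\alpha).
\]
\end{proposition}

\begin{remark}
The proof combines \eqref{glue} with three classical devices: Cram\'er's change of measure, Ekeland's perturbation of a function that may have no minimum, and the concatenation of blocks of growing length, as in the Moran constructions of \cite{f}.
\end{remark}

\begin{proof}[Proof of proposition~\ref{spec}]
\emph{Upper bound.} Fix $q$ and $\varepsilon>0$, and put $\phi(q)=\alpha q+\tau(q)+\varepsilon|q|$. By \eqref{up}, at most $2^{1+|q|}\ell^{n\phi(q)}$ words of length $n$ satisfy $|a(w)-\alpha|\le\varepsilon$. A point of $V_\alpha$ begins with such a word for infinitely many $n$, and a point of $E_\alpha$ does so for all large $n$. Hence $\dim V_\alpha$ and $\Dim E_\alpha$ are at most $\phi(q)$, and both sets are empty if $\phi(q)<0$. Let $\varepsilon\to0$ and take the infimum over $q$.

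\emph{Lower bound.} As $E_\alpha\subset V_\alpha$, it suffices to show $\dim E_\alpha\ge\tau^*(\alpha)$ when $\tau^*(\alpha)>-\infty$. The convex functions $\phi_n(q)=\alpha q+\tau_n(q)+\varepsilon|q|$ converge locally uniformly to $\phi(q)\ge\tau^*(\alpha)+\varepsilon|q|$. So for large $n$ they attain their minima at points $q_n$ of a bounded set, and $\phi_n(q_n)\ge\tau^*(\alpha)-\varepsilon$. Minimality gives $|\alpha+\tau_n'(q_n)|\le\varepsilon$ and $\phi_n(q_n)=\tau_n(q_n)-q_n\tau_n'(q_n)$. Letting $\varepsilon$ tend to $0$ slowly enough with $n$, we obtain a sequence $q_n=O(n^{1/4})$ such that
\begin{equation}\label{tilt}
\alpha_n:=-\tau_n'(q_n)\to\alpha,\qquad h_n:=\tau_n(q_n)-q_n\tau_n'(q_n)\ge\tau^*(\alpha)-o(1).
\end{equation}

Choose independent random words $v_1,v_2,\dots$, where $v_n$ has length $n$ and law $P_n(v)=g(v)^{q_n}/Z_n(q_n)$. The variables $X_n=-\log g(v_n)$ and $Y_n=-\log P_n(v_n)$ have means $n\alpha_n$ and $nh_n$, and both are $O(n^{5/4})$. Put $w_1=v_1$ and $w_n=w_{n-1}\circ v_n$. These words have lengths $L_n=n(n+1)/2$ and are prefixes of a random sequence $x$, whose law we call $\pi$. The word $w_n$ determines each of $v_1,\dots,v_n$ up to two equally likely choices. With \eqref{glue}, this gives
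\[
-\log g(w_n)=\sum_{k\le n}X_k+O(n),\qquad -\log\pi(w_n)\ge\sum_{k\le n}Y_k-n\log2.
\]
Since $\sum n^{5/2}/L_n^2<\infty$, Kolmogorov's strong law shows that almost surely both sums differ from their means by $o(L_n)$. Now use \eqref{tilt}, and pass to lengths between $L_n$ and $L_{n+1}\sim L_n$ by monotonicity. Almost surely,
\[
\lim_n\frac{-\log g(x|n)}{n}=\alpha,\qquad\liminf_n\frac{-\log\pi(x|n)}{n}\ge\tau^*(\alpha).
\]
Thus $\pi(E_\alpha)=1$, and the mass distribution principle gives $\dim E_\alpha\ge\tau^*(\alpha)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}(b)]
If $B$ contains every digit, then $\mu=p$ and $\tau_\nu\le\tilde\tau$, so proposition~\ref{spec} suffices. Otherwise \eqref{exit} shows that
\begin{equation}\label{dec}
E_\alpha(\mu)=E_\alpha(p)\ \cup\ \bigcup_{n\ge0}\ \bigcup_{u\in B^n}\ \bigcup_{i\notin B}\ ui\,E_\alpha(\nu),
\end{equation}
and likewise for $V_\alpha$. The sets $ui\,E_\alpha(\nu)$ are countably many similar copies of $E_\alpha(\nu)$, so the formula follows from proposition~\ref{spec}.

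The map from sequences to $[0,1]$ preserves both dimensions. The sequences that we do not use as expansions are countable in number and end in repeated digits $\ell-1$. Discarding them cannot make a level set empty. Indeed, the level sets of $\nu$ are invariant under $x\mapsto x^*$, and a level set of $p$ that contains such a sequence also contains the expansion of $1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}(c)]
In both cases $q$ minimizes $t\mapsto\alpha t+\tau_\mu(t)$. Let $\tau$ be one of the branches $\tau_\nu$ and $\tilde\tau$, the second being omitted if $B=\emptyset$. Then
\[
\tau^*(\alpha)\le\alpha q+\tau(q)\le\alpha q+\tau_\mu(q)=\tau_\mu^*(\alpha),
\]
with equality throughout if and only if $\tau(q)=\tau_\mu(q)$ and $\tau'_-(q)\le-\alpha\le\tau'_+(q)$. In the first case some branch touches $\tau_\mu$ from below at $q$. Being convex, it has the same derivative $-\alpha$, so it gives equality. In the second case the branches are differentiable, by proposition~\ref{diff}. Their derivatives at $q$ must be $(\tau_\mu)'_-(q)$ and $(\tau_\mu)'_+(q)$. Neither is $-\alpha$, so neither branch gives equality.
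\end{proof}

\section{Examples}

We first prove (d), and then settle the point raised in the second remark after theorem~\ref{main}.

\subsection{Exactly $N$ phase transitions}

We keep the family proposed in \cite[section 6.4]{t}, with $\ell=2N$ for odd $N$ and $\ell=2N+1$ for even $N$. Given numbers $0<s_j<r_j$ for $0\le j<N$, put
\begin{equation}\label{fam}
p_j=r_j,\qquad p_{j+\ell}=r_j-s_j,\qquad p_{j^*}=s_j,\qquad p_{j^*+\ell}=0.
\end{equation}
When $\ell$ is odd, give the middle digit the weights $p_N=p_{N+\ell}=r_N/2>0$. By \eqref{rec}, $\nu(jw)=\nu(j^*w)=r_j\nu(w)$, so $\nu$ is a Bernoulli product and
\[
F(q):=\ell^{\tau_\nu(q)}-\ell^{\tilde\tau(q)}=\sum_{j<N}(2r_j^q-s_j^q)\quad(+\,r_N^q\text{ if $N$ is even}).
\]
A simple zero of $F$ is a phase transition, and $\tau_\mu$ is smooth wherever $F\ne0$. So we need $F$ to have exactly $N$ zeros, all simple.

We use widely separated scales, as in the usual proof that Descartes' rule of signs is sharp. Let $M=25N^2$ and $x_k=\kappa\exp(M^k)$ for $0\le k\le N$. For $j<N$ take
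\[
(s_j,r_j)=\begin{cases}(x_j,x_{j+1})&\text{if $N-j$ is odd},\\ (x_{j+1},x_N)&\text{if $N-j$ is even},\end{cases}
\]
and take $r_N=x_0$ if $N$ is even. Choose $\kappa>0$ so that the weights add up to $1$. Then $F(q)=\sum_{k=0}^Nc_kx_k^q$, where
\[
c_0=(-1)^N,\qquad c_k=2(-1)^{N-k}\quad(0<k<N),\qquad c_N=2+2\lfloor N/2\rfloor.
\]
Each partial sum $c_0+\dots+c_k$ is a nonzero integer of sign $(-1)^{N-k}$, and $\sum|c_k|\le3N+1$.

Put $t_k=-M^{-k-1/2}$. The number $(x_j/\kappa)^{t_k}=\exp(-M^{j-k-1/2})$ is within $1/(5N)$ of $1$ if $j\le k$, and within $1/(5N)$ of $0$ if $j>k$. Therefore
\[
\big|\kappa^{-t_k}F(t_k)-(c_0+\dots+c_k)\big|\le\frac{3N+1}{5N}<1.
\]
So $F$ alternates in sign along $t_0<\dots<t_N<0$ and has at least $N$ zeros. By Rolle's theorem and induction, a nonzero combination of $N+1$ distinct exponentials has at most $N$ real zeros, counted with multiplicity. This proves (d) and completes the proof of theorem~\ref{main}.\qed

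\subsection{The packing dimension of $V_\alpha$}\label{pack}

Sets defined by a lower limit often have different Hausdorff and packing dimensions; see Baek, Olsen and Snigireva \cite{bos}. Here the proof of proposition~\ref{spec} gives the exact value for $\nu$ and $p$, and hence, by \eqref{dec}, for $\mu$.

\begin{proposition}\label{packing}
Let $g=\nu$ or $g=p$. If $\tau^*(\alpha)>-\infty$, then $\Dim V_\alpha(g)=\inf_{t\le0}(\alpha t+\tau(t))$.
\end{proposition}

\begin{proof}
All long prefixes $w$ of a point of $V_\alpha$ satisfy $a(w)\ge\alpha-\varepsilon$. For $q\le0$ the count in the proof of proposition~\ref{spec} applies to these words, which gives the upper bound.

Let $\beta=-\tau'_+(0)$, so that $\tau^*(\beta)=\tau(0)$. If $\alpha\ge\beta$, the infimum is $\tau^*(\alpha)=\dim V_\alpha$ and we are done. If $\alpha<\beta$, it is $\tau(0)$. In that case repeat the random construction, using the $q_n$ chosen for $\alpha$ and those chosen for $\beta$ alternately on the ranges $k!\le n<(k+1)!$. The same estimates show that almost surely $x\in V_\alpha$ and $\limsup-n^{-1}\log\pi(x|n)\ge\tau^*(\beta)$. The packing form of the mass distribution principle gives $\Dim V_\alpha\ge\tau(0)$.
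\end{proof}

Consequently, the first assertion of (c) holds for $\Dim V_\alpha(\mu)$ when $q\le0$. The strict inequality in (c) holds for it as well, since there $q<0$ and $q$ is not a local minimum of $\alpha t+\tau(t)$ for either branch.

The equality $\Dim V_\alpha(\mu)=\dim E_\alpha(\mu)$, however, can fail. Take \eqref{fam} with $\ell=4$, $(r_0,r_1)=(0.3,0.2)$ and $(s_0,s_1)=(0.01,0.02)$. Then $B=\{2,3\}$ and $\nu$ is a Bernoulli product, so all the hypotheses of \cite{t} hold. At $\alpha=-\tau_\mu'(1)$ we get $\dim E_\alpha(\mu)<1=\Dim V_\alpha(\mu)$. At $\alpha=-\tilde\tau'(1)$, which lies in the interval attached to the unique phase transition, we get $\dim E_\alpha(\mu)<1/2=\Dim V_\alpha(\mu)$.

\begin{thebibliography}{99}
\bibitem{bos} Baek I S, Olsen L and Snigireva N 2007 Divergence points of self-similar measures and packing dimension \emph{Adv. Math.} \textbf{214} 267--87
\bibitem{bmp} Brown G, Michon G and Peyri\`ere J 1992 On the multifractal analysis of measures \emph{J. Stat. Phys.} \textbf{66} 775--90
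\bibitem{cm} Cawley R and Mauldin R D 1992 Multifractal decompositions of Moran fractals \emph{Adv. Math.} \textbf{92} 196--236
\bibitem{f} Feng D-J 2003, 2009 Lyapunov exponents for products of matrices and multifractal analysis, parts I and II \emph{Israel J. Math.} \textbf{138} 353--76 and \textbf{170} 355--94
\bibitem{hhs} Hare K E, Hare K G and Shen W 2019 The $L^q$-spectrum for a class of self-similar measures with overlap, arXiv:1909.08941
\bibitem{ha} Hare K G 2022 Self-similar measures with unusual local dimension properties, arXiv:2201.12196
\bibitem{h} Heurteaux Y 1998 Estimations de la dimension inf\'erieure et de la dimension sup\'erieure des mesures \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{34} 309--38
\bibitem{hl} Hu T-Y and Lau K-S 2001 Multifractal structure of convolution of the Cantor measure \emph{Adv. Appl. Math.} \textbf{27} 1--16
\bibitem{r} Rutar A 2021 A multifractal decomposition for self-similar measures with exact overlaps, arXiv:2104.06997
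\bibitem{t} Testud B 2006 Phase transitions for the multifractal analysis of self-similar measures \emph{Nonlinearity} \textbf{19} 1201--17 (statements are numbered as in arXiv:math/0604035)
\end{thebibliography}

\end{document}
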